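\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fbar}{\overline F}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\sK}{{}^*\!K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Return sets of arbitrary rank]{Dynamical return sets of arbitrary rank on products of projective lines}
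\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for complex rational functions $f_1,\ldots,f_N$ of degree at least two, points $a_1,\ldots,a_N$, and any subvariety $V\subseteq(\PP^1)^N$, the set of $(\ell_1,\ldots,\ell_N)\in\NN^N$ with $(f_1^{\circ\ell_1}(a_1),\ldots,f_N^{\circ\ell_N}(a_N))\in V$ is a finite union of cosets of subsemigroups. More generally, the higher rank Mordell--Lang question of Ghioca, Tucker and Zieve has a positive answer for all commuting endomorphisms of $(\PP^1)^N$ whose coordinates are either the identity or of degree at least two. Over number fields we also allow a semiabelian factor, obtain uniformity in the starting points, and bound the heights of solutions. The Diophantine input is Vojta's height inequality, proved in a recent preprint of OpenAI.
\end{abstract}

\maketitle

\section{Introduction}

The Mordell--Lang theorem concerns groups of arbitrary finite rank, whereas the dynamical Mordell--Lang conjecture concerns a single map. The analogue in arbitrary rank is Question 1.6 of Ghioca, Tucker and Zieve~\cite{GTZ1}, whose stronger form is the following.

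\begin{question}\label{qgtz}
Suppose that $\Phi_1,\ldots,\Phi_n$ are commuting endomorphisms of a complex variety $X$, that $a\in X(\CC)$, and that $V\subseteq X$ is closed. Is
$$\{(\ell_1,\ldots,\ell_n)\in\NN^n ~:~ \Phi_1^{\circ\ell_1}\circ\cdots\circ\Phi_n^{\circ\ell_n}(a)\in V\}$$
a finite union of sets $z+(L\cap\NN^n)$ with $z\in\NN^n$ and $L$ a subgroup of $\ZZ^n$?
\end{question}

In general it is not. Counterexamples among endomorphisms of tori appear in~\cite{GTZ2}, and Scanlon and Yasufuku~\cite{SY} proved that every exponential-polynomial set over the algebraic integers arises in that way. As they point out, one would like geometric conditions under which the answer is positive.

The question came from the case in which $X$ is a product of lines and $\Phi_i$ applies a map of degree at least two to the $i$-th coordinate. The orbit is then a product of one-dimensional orbits. For polynomials, the case that $V$ is a line is the subject of~\cite{GTZ0,GTZ1}. For rational functions, Pakovich~\cite{Pa2} has just treated the diagonal of $\PP^1\times\PP^1$. Other problems of rank two are studied in~\cite{Zh}. For a single endomorphism of a product of curves there are results of Xie, Yang and Zheng~\cite{XYZ} and a general theorem of Mishra (see~\cite[Theorem 1]{GmA}). These do not apply when the exponents vary independently.

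Here we settle this case for all rational functions and subvarieties of every dimension. We deduce it from a theorem on the intersection of a variety with the product of a finitely generated subgroup of a semiabelian variety and several orbits.

We rely on Vojta's height inequality (Theorem~\ref{vojta}), whose proof appeared in December 2026 in the preprint~\cite{OAI}. We use that result as a black box, and only for rational points and the empty divisor. A reader who does not wish to rely on~\cite{OAI} should regard our theorems as conditional on this case of Vojta's conjecture.

The proof runs as follows. A point far along an orbit has rational preimages of much smaller height. Vojta's inequality bounds the height of the derivative of an algebraic function with constants that do not depend on the function. Hence, when a relation among orbit points is pulled back, all of its differential invariants acquire negligible height. If the relation involves at least three variables, these invariants yield a projective structure on each coordinate line whose pullbacks have few singularities. This happens only for maps coming from algebraic groups. Relations in two variables are handled by ramification theory. An induction on the orders of magnitude of the heights then gives the theorem over $\Qbar$, and a $p$-adic argument gives it over $\CC$.

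Several ingredients have precedents. Vojta's conjecture has been applied to pullbacks under iteration by Yasufuku~\cite{Ya} and Huang~\cite{Hu}, among others. Heights on ultrapowers go back to Robinson and Roquette~\cite{RR}; see also~\cite{BDHS}. Our differential invariants are those of web geometry~\cite{BB}, and invariant differential structures are known to single out the maps coming from groups~\cite{BZ,Ca}. Lemma~\ref{bounded} is a version of a theorem of Pakovich~\cite{Pa1}, and the use of periodic points in Lemma~\ref{periodic} is his idea~\cite{Pa2}. The shape of Theorem~\ref{structure} is that of the classification of invariant varieties by Medvedev and Scanlon~\cite{MS}.

\section{Conventions and statement of the main theorems}

The set $\NN$ contains $0$. As in~\cite{SY}, we write $E(a,\Phi_1,\ldots,\Phi_n,V)$ for the \emph{return set} displayed in Question~\ref{qgtz}. A subset of $\NN^n$ is \emph{of coset type} if it has the form asked for there. The absolute logarithmic Weil height is denoted by $h$.

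\begin{thm}\label{main}
Let $\Phi_1,\ldots,\Phi_n$ be commuting endomorphisms of $(\PP^1)^N$ over $\CC$. Suppose that each $\Phi_j$ has a positive iterate acting coordinatewise by maps each of which is the identity or has degree at least two. Then $E(a,\Phi_1,\ldots,\Phi_n,V)$ is of coset type for every point $a$ and every closed subvariety $V$.
\end{thm}

\begin{Def}
A rational function of degree $d\geq2$ is \emph{special} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to plus or minus a Chebyshev polynomial. The term \emph{non-special} always implies degree at least two. A \emph{periodic curve} for $(f_i)_{i\in I}$ is a geometrically irreducible curve in $(\PP^1)^I$, with no constant coordinate, which is mapped onto itself by $(f_i^{\circ k_i})_{i\in I}$ for some positive integers $k_i$. If $I$ has one element, this curve is $\PP^1$.
\end{Def}

In the next two theorems $K$ is a number field and $f_1,\ldots,f_N\in K(z)$ are non-special.

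\begin{thm}\label{structure}
Let $G$ be a semiabelian variety over $K$ and $\Gamma\leq G(K)$ a finitely generated group. Let $V\subseteq G\times(\PP^1)^N$ be a geometrically irreducible closed subvariety over $K$ on which none of the last $N$ coordinates is constant. Suppose that
$$V\cap\Bigl(\Gamma\times\prod_{i=1}^N f_i^{\circ k}(\PP^1(K))\Bigr)$$
is Zariski dense in $V$ for every $k$. Then, up to a permutation of the coordinates, $V$ is the product of a translate of an algebraic subgroup of $G$ and periodic curves.
\end{thm}

\begin{thm}\label{heightbound}
For every $D$ there are integers $k,c$ and finitely many periodic curves for the pairs $(f_i,f_j)$, $i\neq j$, with the following property. Suppose that $x_i\in K\cap f_i^{\circ k}(\PP^1(K))$ for all $i$, and that no pair $(x_i,x_j)$ lies on one of these curves. Then every nonzero polynomial $P$ over $K$ of degree at most $D$ with $P(x_1,\ldots,x_N)=0$ satisfies $\min_i h(x_i)\leq c(1+h(P))$.
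\end{thm}

We use the Mordell--Lang theorem~\cite{Fa,Vo2} and the following two results.

\begin{thm}[Vojta's inequality]\label{vojta}
Let $Y$ be a smooth projective variety over a number field $K$, with canonical divisor $K_Y$ and an ample divisor $A$. For every $\epsilon>0$ there is a proper closed subset $Z\subset Y$ such that $h_{K_Y}(P)\leq\epsilon h_A(P)+O(1)$ for $P\in(Y\smallsetminus Z)(K)$.
\end{thm}

This was conjectured in~\cite[Conjecture 3.4.3]{Vo1} and is a special case of~\cite[Theorem A]{OAI}. See~\cite{Kr} for a quotation of that theorem and an account of concurrent work.

\begin{thm}[{Ghioca--Nguyen--Ye~\cite[Theorem 1.1]{GNY}}]\label{gny}
Let $f,g\in\Qbar(z)$ be non-special, and let $C\subset\PP^1\times\PP^1$ be an irreducible curve over $\Qbar$ with no constant coordinate. If $C$ contains infinitely many preperiodic points of $(f,g)$, then $C$ is preperiodic under $(f^{\circ k},g^{\circ l})$ for some positive $k$ and $l$.
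\end{thm}

\section{Some basic lemmata on heights}

Until the end of Section~\ref{secrel}, $K$ is a number field and the maps being iterated are defined over $K$. Fix a nonprincipal ultrafilter $\cU$ on $\NN$. Let $\sK$ be the ultrapower of $K$, and let $\Omega$ be its algebraic closure inside the ultrapower of $\Qbar$. The field $K$ is algebraically closed in $\sK$.

\begin{Def}
A \emph{scale} is a sequence of real numbers $T_n$ tending to infinity along $\cU$. The \emph{size} of $u=(u_n)\in\Omega$ at this scale is
$$\|u\|:=\lim_{\cU}h(u_n)/T_n\in[0,\infty].$$
The size of a point of projective space is defined in the same way. We put $F:=\{u\in\sK:\|u\|=0\}$.
\end{Def}

Fix a scale. Both $\|u\pm v\|$ and $\|uv\|$ are at most $\|u\|+\|v\|$, and $\|u^m\|=|m|\,\|u\|$ for nonzero $u$ and nonzero $m\in\ZZ$. The size of a root of a monic polynomial is at most the sum of the sizes of the coefficients. Elements conjugate over $\sK$ have the same size. Consequently the elements of finite size form an algebraically closed field, $F$ is a field algebraically closed in $\sK$, and the elements of $\Omega$ of size zero form its algebraic closure $\Fbar$. In particular $\Fbar$ and $\sK$ are linearly disjoint over $F$.

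Let $M\subset\Omega$ be finitely generated over $K$ by elements of finite size, and let $Y$ be a smooth projective model of $M$ over its field of constants. The inclusion $M\subset\Omega$ is represented by points $P_n\in Y(\Qbar)$. They avoid any given proper closed subset for $\cU$-almost all $n$. For a divisor $D$ on $Y$ put
$$\mu(D):=\lim_{\cU}h_D(P_n)/T_n .$$
This function is finite, additive, invariant under linear equivalence, and nonnegative on effective divisors. If $u\in M$ defines a morphism to $\PP^1$ with polar divisor $(u)_\infty$, then $\mu((u)_\infty)=\|u\|$. When $M\subset\sK$ we may take $P_n\in Y(K)$, so Theorem~\ref{vojta} gives
\begin{equation}\label{canonical}
\mu(K_Y)\leq0\qquad\text{if }M\subset\sK .
\end{equation}
This is our only use of that theorem.

\begin{lem}\label{derivative}
Let $u_1,\ldots,u_r\in\sK$ have finite size and be algebraically independent over $F$. If $w\in\sK$ is algebraic over $F(u_1,\ldots,u_r)$, then $\partial w/\partial u_1\in\sK$ and
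$$\|\partial w/\partial u_1\|\leq2\|w\|+2\sum_i\|u_i\|.$$
\end{lem}
\begin{proof}
Choose $t_1,\ldots,t_m\in F$, algebraically independent over $K$, with $w$ algebraic over $K(t,u)$. The derivative $w':=\partial w/\partial u_1$ lies in $K(t,u,w)$, and we may assume it is not zero. Take a smooth projective model $Y$ of this field on which the $t_j$, the $u_i$, $w$ and $w'$ are morphisms to $\PP^1$. The form
$\omega=dt_1\wedge\cdots\wedge dt_m\wedge du_1\wedge\cdots\wedge du_r$ has divisor
$$R-2\sum_j(t_j)_\infty-2\sum_i(u_i)_\infty,$$
where $R\geq0$ is the ramification divisor of $(t,u)$. By~\eqref{canonical}, $\mu(R)\leq2\sum\|u_i\|$. The form $w'\omega$ is obtained by replacing $u_1$ with $w$, and its divisor is given by the corresponding formula. Subtracting the two formulas gives $(w')_\infty\leq R+2(w)_\infty$. Now apply $\mu$.
\end{proof}

\begin{lem}\label{curves}
Let $M\subset\Omega$ be a function field in one variable over $\Fbar$ whose elements have finite size. There is $\lambda>0$ such that $\|u\|=\lambda[M:\Fbar(u)]$ for all $u\in M\smallsetminus\Fbar$. If $M$ is generated over $\Fbar$ by elements of $\sK$, then its genus is at most one.
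\end{lem}
\begin{proof}
Take finitely many generators of $M$, including any two elements that we wish to compare. Their ideal of relations is defined over a field $F'\subset\Fbar$ finitely generated over $K$. If the generators lie in $\sK$, we take $F'\subset F$. Choose a morphism $\pi:Y\to B$ of smooth projective varieties, where $B$ is a model of $F'$ and $Y$ is a model of the field obtained by adjoining the generators, on which they are morphisms. Then $\mu(\pi^*A)=0$ for $A$ very ample on $B$.

If $D$ has positive degree on the generic fibre, then $mD+\pi^*A$ is equivalent to an effective divisor for suitable $m>0$ and $A$. Hence $\mu(D)\geq0$. By additivity, $\mu$ is a constant multiple $\lambda$ of the degree on the generic fibre, and $\lambda>0$ because $M\neq\Fbar$. The last assertion follows from~\eqref{canonical}, since $\mu(K_Y)=\lambda(2g-2)$.
\end{proof}

\begin{Def}
An element $x\in\sK\smallsetminus F$ \emph{descends} if there are $x=x_0,x_1,x_2,\ldots$ in $\sK$, each interalgebraic with $x$ over $F$, with $\|x_k\|\to0$. For $f$ of degree $d\geq2$, an element $x\in\sK\smallsetminus K$ is \emph{$f$-deep} if there are $x=y_0,y_1,y_2,\ldots$ in $\sK$ with $f(y_{k+1})=y_k$.
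\end{Def}

Being $f$-deep does not depend on the scale, and we always write $(y_k)$ for a sequence witnessing it. If $x$ is $f$-deep and $0<\|x\|<\infty$, then $\|y_k\|=d^{-k}\|x\|$, so $x$ descends.

\section{Some ramification theory}

Let $f$ have degree $d\geq2$. Points in this section belong to $\PP^1(\Fbar)$, and $\deg_zf$ is the local degree at $z$. We use the classical fact~\cite{DH,Mi} that $f$ is special if there is a function $\nu:\PP^1\to\{1,2,\ldots,\infty\}$, equal to $1$ outside a finite set, with
\begin{equation}\label{orbifold}
\nu(f(z))=(\deg_zf)\,\nu(z)\qquad\text{for all }z.
\end{equation}

Put $\kappa(c):=\lim_kd^{-k}\#f^{-k}(c)$; the sequence is nonincreasing. The Riemann--Hurwitz formula gives
$\#f^{-k-1}(c)-2\geq d(\#f^{-k}(c)-2)$. Thus $\kappa(c)>0$ unless $c$ belongs to the exceptional set of $f$, which is totally invariant and has at most two points.

Suppose that $c$ is not exceptional. Consider the positive integers that divide $\deg_zf^{\circ k}$ for all but $o(d^k)$ of the points $z\in f^{-k}(c)$. They are at most $1/\kappa(c)$ and are closed under least common multiples. Let $\nu(c)$ be the largest of them. For exceptional $c$ put $\nu(c)=\infty$, which we regard as divisible by every positive integer. In all cases $\kappa(c)\leq1/\nu(c)$.

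\begin{lem}\label{euler}
If $f$ is non-special, then $\chi:=2-\sum_c(1-1/\nu(c))$ is positive.
\end{lem}
\begin{proof}
We have $\sum_c(d^k-\#f^{-k}(c))=2d^k-2$, whence
$$\sum_c(1-1/\nu(c))\leq\sum_c(1-\kappa(c))\leq2.$$
Suppose $\chi=0$. Then $\kappa=1/\nu$ everywhere, and $\nu=1$ outside a finite set. If $c$ is not exceptional and $f(z)=c$, then $\nu(c)$ divides $(\deg_zf)\nu(z)$, by the multiplicativity of local degrees. Therefore
$$\frac d{\nu(c)}=d\kappa(c)=\sum_{f(z)=c}\kappa(z)=\sum_{f(z)=c}\frac1{\nu(z)}\leq\sum_{f(z)=c}\frac{\deg_zf}{\nu(c)}=\frac d{\nu(c)}.$$
Equality holds term by term, which is~\eqref{orbifold}. So $f$ is special.
\end{proof}

Write $S\varphi=(\varphi''/\varphi')'-\frac12(\varphi''/\varphi')^2$ for the Schwarzian derivative.

\begin{lem}\label{schwarz}
Let $x$ be $f$-deep with $0<\|x\|<\infty$. Let $\Theta_0\in\Omega$ be algebraic over $F(x)$, and put
\begin{equation}\label{law}
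\Theta_k=(f^{\circ k})'(y_k)^2\,\Theta_0+(Sf^{\circ k})(y_k).
\end{equation}
If $\|\Theta_k\|\to0$, then $f$ is special.
\end{lem}
\begin{proof}
By the chain rule, $\Theta_{k+j}$ is obtained from $\Theta_k$ by the same formula with $f^{\circ j}$. The degree of $M_k:=\Fbar(y_k,\Theta_k)$ over $\Fbar(y_k)$ is nonincreasing. After shifting the index we may assume that it has a constant value $a$. By Lemma~\ref{curves}, $\Theta_k$ has at most $a\|\Theta_k\|/\|y_k\|=o(d^k)$ poles on the curve with function field $M_k$. Define $\theta_k\in\Fbar(z)$ by $\theta_k(y_k)=a^{-1}\operatorname{Tr}_{M_k/\Fbar(y_k)}\Theta_k$. Then $\theta_k$ has $o(d^k)$ poles. Since the degree is constant,
$$\theta_{k+j}=\bigl((f^{\circ j})'\bigr)^2\,(\theta_k\circ f^{\circ j})+Sf^{\circ j}.$$

Expand $\theta_k$ at $c$ in the coordinate $\zeta=z-c$; at infinity use $\zeta^{-4}\theta_k(1/\zeta)$. If the pole has order at most two, define $\lambda_k(c)$ by writing the coefficient of $\zeta^{-2}$ as $(1-\lambda_k(c))/2$. Otherwise put $\lambda_k(c)=0$. A germ of local degree $e$ has Schwarzian $(1-e^2)/(2\zeta^2)+O(1/\zeta)$, and poles of order greater than two pull back to such poles. Hence
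\begin{equation}\label{exponent}
\lambda_{k+j}(z)=(\deg_zf^{\circ j})^2\,\lambda_k(f^{\circ j}(z)).
\end{equation}

Fix $k$ and a non-exceptional point $c$. The left side of~\eqref{exponent} equals $1$ for all but $o(d^j)$ of the points $z\in f^{-j}(c)$. Since $\kappa(c)>0$, this forces $\lambda_k(c)=\nu(c)^{-2}$. Thus $\nu=1$ outside a finite set, and~\eqref{exponent} with $j=1$ gives~\eqref{orbifold}.
\end{proof}

Here is a source of sequences obeying~\eqref{law}. For an $\Fbar$-linear derivation $\delta$ and an element $u$ with $\delta u\neq0$, put $S_\delta(u):=\delta q-q^2/2$, where $q=\delta^2u/\delta u$. The chain rule reads $S_\delta(\varphi(u))=(S\varphi)(u)(\delta u)^2+S_\delta(u)$. So if $\delta x\neq0$, then for any $\beta\in\Fbar$ the sequence
\begin{equation}\label{source}
\Theta_k=-\frac{S_\delta(y_k)+\beta}{(\delta y_k)^2}
\end{equation}
satisfies~\eqref{law}.

\begin{lem}\label{bounded}
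Let $f$ be non-special and let $x$ be $f$-deep with $0<\|x\|<\infty$. Let $w$ be a finite tuple from $\sK$, algebraic over $F(x)$. Then $[\Fbar(y_k,w):\Fbar(y_k)]\leq2/\chi$ for large $k$. Moreover, $\Fbar(x,w)/\Fbar(x)$ is branched only over $\PP^1(\Qbar)$.
\end{lem}
\begin{proof}
Put $M_k=\Fbar(y_k,w)$, and take $k$ so large that $a=[M_k:\Fbar(y_k)]$ has stabilized. Then $M_{k+j}$ is the full base change of $M_k$ along $f^{\circ j}$. It has genus at most one by Lemma~\ref{curves}, so it has at most $2a$ branch points over $\Fbar(y_{k+j})$.

Suppose that $M_k$ has ramification index $e$ at a point over $c$. Every $z\in f^{-j}(c)$ with $e\nmid\deg_zf^{\circ j}$ is then a branch point of $M_{k+j}$. It follows that $e$ divides $\nu(c)$. The Riemann--Hurwitz formula for $M_k$ now gives
$$-2\leq-2a+a\sum_c(1-1/\nu(c))=-a\chi .$$
Finally, the iterates of $f$ are unramified over any $c\notin\PP^1(\Qbar)$, so $\nu(c)=1$ there. Both $M_k/\Fbar(y_k)$ and $\Fbar(y_k)/\Fbar(x)$ are therefore branched only over algebraic points.
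\end{proof}

\section{Some differential algebra}

We first show that a relation between two deep points has constant coefficients.

\begin{prop}\label{pairs}
Let $f$ and $g$ be non-special. Let $x$ be $f$-deep and $x'$ be $g$-deep, both of finite positive size. If $x$ and $x'$ are algebraically dependent over $F$, then they are algebraically dependent over $K$.
\end{prop}
\begin{proof}
Let $\partial$ be a derivation of $\Fbar$. On the algebraic closure of $F(x)$, let $\partial_x$ and $\partial_{x'}$ be its extensions killing $x$ and $x'$ respectively. By Lemma~\ref{bounded}, the field $M_k=\Fbar(y_k,x')$ has only algebraic branch points, both over $\Fbar(x)$ and over $\Fbar(x')$.

We claim that $\partial_x$ preserves the local ring of every point of $M_k$. Over an algebraic value $c$ of $x$, take a formal parameter $\zeta$ with $\zeta^e=x-c$ (or $1/x$). Then $\partial_x$ acts on series in $\zeta$ coefficientwise. Over a transcendental value, $\zeta=x-c$ is a parameter, and $\partial_x$ is the coefficientwise action minus $(\partial c)\,d/d\zeta$. This proves the claim, and the same holds for $\partial_{x'}$.

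Thus $\delta:=\partial_x-\partial_{x'}$ is a regular vector field on every $M_k$. For $u\in M_k$ the polar divisor of $\delta u$ is at most twice that of $u$, so $\|\delta u\|\leq2\|u\|$ by Lemma~\ref{curves}. If $\delta\neq0$, the sequence~\eqref{source} with $\beta=0$ has size $O(\|y_k\|)$, contrary to Lemma~\ref{schwarz}.

Hence $\partial_xx'=0$ for every $\partial$. The coefficients of the monic minimal polynomial of $x'$ over $\Fbar(x)$ are then killed by every $\partial_x$. They therefore lie in $\Qbar(x)$.
\end{proof}

The next proposition, which excludes longer relations, is the main step.

\begin{prop}\label{web}
Let $r\geq2$. Suppose that $x_0,\ldots,x_r$ descend and form a minimal algebraically dependent family over $F$. If $x_1$ is $f$-deep, then $f$ is special.
\end{prop}
\begin{proof}
Let $(x_{i,k})_k$ witness the descent of $x_i$, with $x_{1,k}=y_k$. Let $\Lambda\subset\Omega$ be the algebraic closure of $F(x_1,\ldots,x_r)$. Denote by $\partial_{1,k},\ldots,\partial_{r,k}$ the partial derivatives on $\Lambda$ with respect to $x_{1,k},\ldots,x_{r,k}$. We omit the index $k$ when it is zero. Put $D_{i,k}=dx_i/dx_{i,k}\neq0$ for $0\leq i\leq r$. For $i,l\geq1$ we have
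$$\partial_{i,k}=D_{i,k}\partial_i,\qquad \partial_lD_{i,k}=0\quad(l\neq i).$$

Call a sequence $(z_k)$ in $\Lambda\cap\sK$ \emph{small} if $\|z_k\|\to0$. Sums, products and quotients of small sequences are small. By Lemma~\ref{derivative}, if $(z_k)$ is small then so is $(\partial_{i,k}z_k)$.

Put $p_{i,k}:=\partial_{i,k}x_{0,k}=p_iD_{i,k}/D_{0,k}$. These sequences are small, and $p_i\neq0$ by minimality. Writing $\partial\log u$ for $\partial u/u$ and $\varphi$ for $f^{\circ k}$, we obtain a small sequence
\begin{equation}\label{affine}
A_k:=\partial_{1,k}\log\frac{p_{1,k}}{p_{2,k}}=\varphi'(y_k)A_0+\frac{\varphi''(y_k)}{\varphi'(y_k)}.
\end{equation}

Suppose first that $\partial_jA_0=0$ for all $j\geq2$. Then $A_0$ is algebraic over $F(x_1)$. By~\eqref{affine}, the small sequence $\Theta_k=\partial_{1,k}A_k-A_k^2/2$ satisfies~\eqref{law}, and Lemma~\ref{schwarz} finishes the proof.

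Now suppose that $\partial_jA_0\neq0$ for some $j\geq2$. By~\eqref{affine} we have $\partial_{j,k}A_k=D_{1,k}D_{j,k}\partial_jA_0$. So the small sequences
$$g_{i,k}:=\frac{p_{1,k}\,p_{j,k}}{p_{i,k}^2\,\partial_{j,k}A_k}\qquad(1\leq i\leq r)$$
satisfy $g_{i,k}=g_i/D_{i,k}^2$. Choose $w_i\in\Lambda$ with $w_i^2=g_i$ and put $w_{i,k}=w_i/D_{i,k}$. Then $\|w_{i,k}\|\to0$, and the derivation
$$\delta_i:=w_i\partial_i=w_{i,k}\partial_{i,k}$$
is independent of $k$. For $i\neq l$ and every $k$ we have
$$c_{il}:=\delta_i\log w_l=\tfrac12w_{i,k}\,\partial_{i,k}\log g_{l,k}.$$
The size of the right side tends to zero, so $c_{il}\in\Fbar$. Thus the brackets
$$[\delta_i,\delta_l]=c_{il}\delta_l-c_{li}\delta_i$$
have constant coefficients.

Write $w=w_1=\delta_1x_1$, $q=\delta_1\log w$ and $s=S_{\delta_1}(x_1)=\delta_1q-q^2/2$. For $i\geq2$ write $c_i=c_{i1}$ and $b_i=c_{1i}$. Using $[\delta_i,\delta_1]=c_i\delta_1-b_i\delta_i$, we find successively
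\begin{equation}\label{three}
\delta_i\log w=c_i,\qquad\delta_iq=c_i(q-b_i),\qquad\delta_is=c_i(2s+b_i^2).
\end{equation}

We claim that $b_i^2=b_l^2$ whenever $i,l\geq2$ and $c_ic_l\neq0$. Write $[\delta_i,\delta_l]=\alpha\delta_i+\alpha'\delta_l$. Applying this identity to $w$ gives $\alpha c_i+\alpha'c_l=0$. Applying it to $q$ and to $s$ then gives
$$c_ic_l(b_l-b_i)=\alpha c_i(b_l-b_i),\qquad2c_ic_l(b_i^2-b_l^2)=\alpha c_i(b_i^2-b_l^2).$$
If $b_i^2\neq b_l^2$, then $c_l=\alpha=2c_l$, which is impossible. The claim follows.

We may therefore choose $\beta\in\Fbar$ with $2\beta=b_i^2$ whenever $c_i\neq0$. Define $\Theta_k$ by~\eqref{source} with $\delta=\delta_1$. By~\eqref{three}, the element $\Theta_0=-(s+\beta)/w^2$ is killed by $\delta_2,\ldots,\delta_r$, so it is algebraic over $F(x_1)$. In terms of the small sequence $v_k=\frac12\partial_{1,k}\log g_{1,k}$,
$$\Theta_k=-\partial_{1,k}v_k-\tfrac12v_k^2-\beta/g_{1,k}.$$
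Hence $\|\Theta_k\|\to0$, and Lemma~\ref{schwarz} applies again.
\end{proof}

\section{Algebraic relations among orbits}\label{secrel}

In this section we prove Theorems~\ref{structure} and~\ref{heightbound}. By Northcott's theorem, the heights of the terms of any element of $\sK\smallsetminus K$ form a scale.

\begin{lem}\label{periodic}
For $1\leq i\leq m$ let $f_i$ be non-special and let $x_i$ be $f_i$-deep. If the $x_i$ are all interalgebraic over $K$, then the locus $C$ of $(x_1,\ldots,x_m)$ over $K$ is a periodic curve.
\end{lem}
\begin{proof}
Use the scale given by $x_1$, and let $(y_{i,k})_k$ be the backward orbit of $x_i$. Let $M$ be generated over $K$ by all the $y_{i,k}$, and $M_1$ by all the $y_{1,k}$. The extension $M/K$ is regular of transcendence degree one and $x_1\notin\Fbar$. So $M$ is linearly disjoint from $\Fbar$ over $K$, and Lemma~\ref{bounded} shows that $[M:M_1]$ is finite.

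Let $c$ be a periodic point of $f_1$. Its backward orbit inside its own cycle defines a place of $M_1$ with residue field $K(c)$. Extend this place to $M$. The residue field is still a number field, and for each $i$ the values of the $y_{i,k}$ form a backward orbit of $f_i$ in it. Such an orbit has bounded height and is therefore finite, so its initial point is periodic. Thus $C$ contains infinitely many points all of whose coordinates are periodic.

Apply Theorem~\ref{gny} to the projections of $C$ to the pairs of coordinates $(1,i)$. We obtain $\Psi=(f_i^{\circ k_i})_i$, with all $k_i>0$, under which all these projections are preperiodic. Only finitely many curves have prescribed projections of this kind, so $C$ is preperiodic under $\Psi$. Since $C$ contains infinitely many periodic points of $\Psi$, it is periodic.
\end{proof}

Let $G$ and $\Gamma$ be as in Theorem~\ref{structure}. Enlarging $K$, we assume that the maximal torus of $G$ splits. Embed $G$ in a projective space so that the height on $\Gamma$ is, up to a bounded function, the sum of a seminorm and a nonnegative quadratic form (see~\cite{Po1}). Let ${}^*\Gamma\subset G(\sK)$ be the ultrapower of $\Gamma$.

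Since $\Gamma/q\Gamma$ is finite, ${}^*\Gamma=\Gamma+q\,{}^*\Gamma$ for every $q\geq1$. In particular, each $\gamma\in{}^*\Gamma$ can be written as
\begin{equation}\label{divide}
\gamma=\beta_k+2^k\gamma_k,\qquad\beta_k\in\Gamma,\quad\gamma_k\in{}^*\Gamma,\quad\|\gamma_k\|\leq2^{-k}\|\gamma\|.
\end{equation}
A derivation $\partial$ of $\sK$ gives a tangent vector at each $\gamma\in G(\sK)$. Translating it to the origin gives $\ell\partial(\gamma)\in\Lie G\otimes\sK$. The map $\ell\partial$ is a homomorphism vanishing on $G(K)$.

\begin{lem}\label{stabilizer}
Fix a scale. Let $\gamma\in{}^*\Gamma$ have finite size, and let $x=(x_1,\ldots,x_m)$ be a possibly empty tuple of descending elements. Put
$$\mathfrak v=\{\ell\partial(\gamma):\partial\text{ is a derivation of }\sK\text{ over }F(x)\}.$$
Then $\mathfrak v=\Lie H\otimes\sK$ for a connected subgroup $H\leq G$ over $K$, of dimension $\trdeg F(x,\gamma)/F(x)$. This subgroup stabilizes the locus $W$ of $(\gamma,x)$ over $F$, and the image of $\gamma$ in $G/H$ is algebraic over $F(x)$.
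\end{lem}
\begin{proof}
The dimension of $\mathfrak v$ is the stated transcendence degree. The space does not change if we replace $\gamma$ by $\gamma_k$ and each $x_i$ by the $k$-th term $x_{i,k}$ of its descent.

Choose a transcendence basis of $F(x_{1,k},\ldots,x_{m,k})$ over $F$ among the $x_{i,k}$. Extend it to one of the field generated by these and $\gamma_k$, using affine coordinates of $\gamma_k$. The partial derivatives with respect to the added coordinates give a basis of $\mathfrak v$. On a fixed finite affine cover of $G$, write the members of a basis of invariant differentials as sums of terms $u\,dv$. The entries of our basis of $\mathfrak v$ are then sums of terms $u(\gamma_k)\,\partial(v(\gamma_k))$. Their sizes tend to zero by Lemma~\ref{derivative} and~\eqref{divide}.

The Pl\"ucker point of $\mathfrak v$ therefore has size zero, so $\mathfrak v=\mathfrak h\otimes\sK$ with $\mathfrak h\subseteq\Lie G\otimes F$. The invariant vector fields in $\mathfrak h$ are tangent to $W$. As the characteristic is zero, they belong to the Lie algebra of the connected stabilizer $H$ of $W$. The orbits of $H$ lie in the fibres of the projection of $W$ to the $x$-coordinates, so $\dim H\leq\dim\mathfrak h$. Thus $\Lie H=\mathfrak h$.

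Connected subgroups of $G$ are defined over $\Qbar$, and $F\cap\Qbar=K$, so $H$ is defined over $K$. The last assertion follows from $\dim W/H=\trdeg F(x)/F$.
\end{proof}

\begin{prop}\label{independent}
For $1\leq i\leq s$ let $f_i$ be non-special and let $x_i$ be $f_i$-deep. Suppose that the $x_i$ are pairwise algebraically independent over $K$. Let $\gamma\in{}^*\Gamma$, and let $t$ be a finite tuple from $\sK$ which has size zero at the scale given by each $x_i$. Then $x_1,\ldots,x_s$ are algebraically independent over $K(t,\gamma)$.
\end{prop}
\begin{proof}
We argue by induction on $s+\dim G$, and may assume $s>0$. Take as scale the maximum of the heights of $\gamma,x_1,\ldots,x_s$. Then $t$ is a tuple from $F$. Number the $x_i$ so that $x_1,\ldots,x_e$ are those outside $F$; these descend.

Let $H$ be given by Lemma~\ref{stabilizer} for the empty tuple. The locus of $\gamma$ over $\Fbar$ is a translate of $H$, and the image $\bar\gamma$ of $\gamma$ in $G/H$ is $F$-rational. By the choice of scale, $e+\dim H>0$.

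Propositions~\ref{pairs} and~\ref{web} show that $x_1,\ldots,x_e$ are independent over $F$. We claim that they are independent over $F(\gamma)$. If not, let $m$ be least such that $x_1,\ldots,x_m$ are dependent over $F(\gamma)$. The subgroup $H'$ that Lemma~\ref{stabilizer} attaches to this tuple is contained in $H$ and has codimension one in it. Let $\gamma'$ be the image of $\gamma$ in $G/H'$. It is algebraic over $F(x_1,\ldots,x_m)$, and its locus over $\Fbar$ is a translate of the one-dimensional group $H/H'$.

Choose an affine coordinate $x_0\notin F$ of $\gamma'$. It descends, by~\eqref{divide} for $G/H'$. A minimal dependent subfamily of $x_0,\ldots,x_m$ over $F$ contains $x_0$ and at least one other member. By Proposition~\ref{web} it contains exactly one other member $x_i$. Thus $\gamma'$ and $x_i$ are interalgebraic over $F$.

For a prime $q$, write $\gamma'=\beta+q\gamma''$ with $\beta\in(G/H')(K)$ and $\gamma''\in(G/H')(\sK)$. The locus of $\gamma''$ is again a translate of $H/H'$, so $[\Fbar(\gamma''):\Fbar(\gamma')]$ is $q$ or $q^2$. Let $(y_k)$ be the backward orbit of $x_i$ and let $d=\deg f_i$. By Lemma~\ref{bounded}, for large $k$ the field $\Fbar(y_k,\gamma'')$ has degree $ad^k$ over $\Fbar(x_i)$, with $a$ bounded independently of $q$. Computing its degree over $\Fbar(\gamma')$, we see that $q$ divides
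$$ad^k\,[\Fbar(x_i,\gamma'):\Fbar(\gamma')].$$
This is impossible for large $q$, and the claim is proved.

By induction, applied to $G/H$, the elements $x_{e+1},\ldots,x_s$ are independent over $K(t,\bar\gamma)$. The field they generate over $K(t,\bar\gamma)$ lies in $F$, and $\trdeg F(\gamma,x_1,\ldots,x_e)/F=\dim H+e$. Hence
$$\trdeg K(t,\gamma,x_1,\ldots,x_s)/K(t,\bar\gamma)\geq s+\dim H.$$
Since $\trdeg K(t,\gamma)/K(t,\bar\gamma)\leq\dim H$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Enumerate the proper closed $K$-subsets of $V$. For each $n$ choose a point of $V\cap(\Gamma\times\prod_if_i^{\circ n}(\PP^1(K)))$ outside the first $n$ of them. This sequence defines a point $(\gamma,x_1,\ldots,x_N)$ whose locus over $K$ is $V$, with $\gamma\in{}^*\Gamma$ and with $x_i$ being $f_i$-deep.

By the Mordell--Lang theorem, the locus of $\gamma$ is a translate $W$ of a connected subgroup. Partition the $x_i$ into classes according to interalgebraicity over $K$. By Lemma~\ref{periodic}, the loci $C_1,\ldots,C_s$ of the classes are periodic curves. We have $V\subseteq W\times C_1\times\cdots\times C_s$. Proposition~\ref{independent}, applied to one element of each class, shows that the two sides have the same dimension. Both are irreducible, so they are equal.
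\end{proof}

\begin{proof}[Proof of Theorem~\ref{heightbound}]
Enumerate the periodic curves over $K$ for the pairs $(f_i,f_j)$. If the theorem fails, choose for each $n$ a counterexample for $k=c=n$ and the first $n$ curves, normalized so that one coefficient of $P$ is $1$. In $\sK$ we obtain $f_i$-deep elements $x_i$, which are pairwise independent over $K$ by Lemma~\ref{periodic}. They satisfy a nonzero polynomial whose coefficients have size zero at the scale of each $x_i$. This contradicts Proposition~\ref{independent}.
\end{proof}

\section{Return sets on products of lines}

We now deduce Theorem~\ref{main} from Theorem~\ref{structure}.

\begin{lem}\label{dickson}
Let $L\leq\ZZ^n$. A subset of $\NN^n$ which lies in finitely many cosets of $L$ and is stable under addition of $L\cap\NN^n$ is of coset type. Sets of coset type are closed under finite unions, finite intersections, and preimages under additive maps $\NN^{n'}\to\NN^n$.
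\end{lem}
\begin{proof}
In each coset the set has finitely many coordinatewise minimal elements $z$, by Dickson's lemma. It is the union of the sets $z+(L\cap\NN^n)$. For intersections and preimages, apply this to intersections and preimages of the subgroups involved.
\end{proof}

Dividing $\NN^n$ into residue classes, we may replace the $\Phi_j$ by iterates, at the cost of treating finitely many starting points. So we assume that they act coordinatewise. Let $g_1,\ldots,g_n$ be their actions on the $i$-th coordinate. After passing to iterates once more, we may assume that one of the following holds.

\begin{itemize}
\item[(I)] We have $g_j=f_i^{\circ m_{ij}}$ with $m_{ij}\in\NN$ and $f_i$ non-special.
\item[(II)] There are a group $G_i$, either $\Gm$ or an elliptic curve, a morphism $\pi_i:G_i\to\PP^1$, and a point $b_i$ with $\pi_i(b_i)=a_i$, such that each $g_j$ lifts through $\pi_i$ to a map $u\mapsto\alpha_{ij}u+\beta_{ij}$. Here $\alpha_{ij}$ is an isogeny and $\beta_{ij}$ is torsion.
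\end{itemize}

Indeed, by the theorem of Ritt and Eremenko~\cite{Ri,Er}, two commuting maps of degree at least two either have a common iterate or are special with the same orbifold. This gives (I) if some $g_j$ is non-special, and (I) holds trivially if all $g_j$ are the identity.

Otherwise the common orbifold is a quotient of some $G_i$ by a finite group of group automorphisms, and every $g_j$ lifts to an affine map~\cite{Mi}. If this finite group is nontrivial, it fixes the translation parts, which are therefore torsion. If it is trivial, the $g_j$ are monomials. We normalize one of degree at least two to have coefficient $1$, and commutativity makes the other coefficients roots of unity. Finally, a point $a_i$ outside the image of $\pi_i$ is exceptional and is fixed by the second iterates of the $g_j$, which may then be replaced by the identity.

Let $G$ be the product of the $G_i$ over the coordinates of type (II). Let $\Gamma=\prod\Gamma_i$, where $\Gamma_i$ is the $\operatorname{End}(G_i)$-module generated by $b_i$ and the $\beta_{ij}$. The lifts give maps $\psi_j:\Gamma\to\Gamma$. For $\boldsymbol\ell\in\NN^n$ put
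$$\gamma(\boldsymbol\ell)=\psi_1^{\circ\ell_1}\circ\cdots\circ\psi_n^{\circ\ell_n}(b),\qquad m_i(\boldsymbol\ell)=\sum_jm_{ij}\ell_j .$$
For a coordinate of type (I), let $\cO_i$ be the orbit of $a_i$ under $f_i$.

\begin{prop}\label{algebraic}
Theorem~\ref{main} holds when the maps, $a$ and $V$ are defined over $\Qbar$.
\end{prop}
\begin{proof}
Let $W$ be the preimage of $V$ in $G\times\prod_{\rm(I)}\PP^1$. We may replace $W$ by an irreducible component of the Zariski closure of $W\cap(\Gamma\times\prod\cO_i)$. Take a number field $K$ of definition for all the data. Each set $\cO_i\smallsetminus f_i^{\circ k}(\PP^1(K))$ is finite, so Theorem~\ref{structure} applies to $W$ once its constant $\PP^1$-coordinates are removed. By Lemma~\ref{dickson}, it remains to show that each of three kinds of conditions defines a set of coset type.

First, the condition $f_i^{\circ m}(a_i)=c$ defines the empty set, a point, or an arithmetic progression in $\NN$.

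Second, consider the condition $(f_i^{\circ m_i}(a_i))_{i\in I}\in C$ on $(m_i)\in\NN^I$. Here $C$ is invariant under $\Psi=(f_i^{\circ k_i})$, has no constant coordinate, and contains infinitely many points of $\prod_I\cO_i$. Thus each $a_i$ has positive canonical height. Heights of the coordinates are comparable on $C$, so the ratios $(\deg f_i)^{m_i}/(\deg f_j)^{m_j}$ are bounded. The numbers $(\deg f_i)^{k_i}$ all equal the degree of $\Psi|_C$, so the differences $m_i/k_i-m_j/k_j$ are bounded. The solutions therefore lie in finitely many cosets of $\ZZ\cdot(k_i)$. They are stable under adding $(k_i)$, and Lemma~\ref{dickson} applies.

Third, consider the condition $\gamma(\boldsymbol\ell)\in\beta+H$, where $\beta\in\Gamma$. It is an equality in the finitely generated group $\Delta=\Gamma/(\Gamma\cap H)$. It may be tested in $\Delta/e\Delta$ and in $\Delta\otimes\CC$, where $e$ is the order of the torsion subgroup. The $\psi_j$ act on the finite set $\Gamma/e\Gamma$, so the first test defines a finite union of products of points and arithmetic progressions. On $\Gamma\otimes\CC$ they act as commuting, invertible, diagonalizable linear maps. So the second test is a system of equations
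$$\sum_tc_t\lambda_{t1}^{\ell_1}\cdots\lambda_{tn}^{\ell_n}=0$$
with constant coefficients and nonzero bases. By Laurent's theorem~\cite{La}, its solutions in $\ZZ^n$ form a finite union of cosets of subgroups.
\end{proof}

It remains to pass to $\CC$. Choose a finitely generated ring $R\subset\CC$ over which all the maps, groups and points above are defined, along with multihomogeneous equations for $V$. We require the maps to be morphisms over $R$ and $\Gamma$ to lie in $G(R)$. By~\cite{Cas} we may embed $R$ in $\ZZ_p$ for an odd prime $p$ larger than every $\deg f_i$.

Choose algebraically independent $t_1,\ldots,t_m\in R$ with $R\otimes\QQ$ integral over $\QQ[t]$. Let $\cA=\ZZ_p\langle\tau_1,\ldots,\tau_m\rangle$ be the ring of restricted power series. By the implicit function theorem, for large $M$ the substitution $t_i\mapsto t_i+p^M\tau_i$ extends to an embedding $R\to\cA$. It specializes at $\tau=0$ to the given embedding, and its image consists of series which are constant modulo $p$. We call increasing $M$ \emph{shrinking}.

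A nonzero $u\in\cA$ which is algebraic over $R$ divides a nonzero element of $R$. Consequently
\begin{equation}\label{unit}
u(0)\neq0,\qquad\text{and }u\in u(0)(1+p\cA)\text{ after shrinking.}
\end{equation}

\begin{lem}\label{parametrize}
After shrinking, each of the subsets $\pi_i(\Gamma_i)$ and $\cO_i$ of $\PP^1(\cA)$ is covered by finitely many sets $\{\Psi(\tau,w):w\in\ZZ_p^r\}$ with $\Psi\in\PP^1(\ZZ_p\langle\tau,w\rangle)$.
\end{lem}
\begin{proof}
A subgroup of finite index in $\Gamma_i$ reduces to the identity modulo $p$. If $\gamma_1,\ldots,\gamma_r$ generate it, then the image of its coset through $\gamma_0$ is covered by $\pi_i(\gamma_0+\exp\sum_jw_j\log\gamma_j)$.

For $\cO_i$, discard finitely many points and divide the rest into finitely many orbits of an iterate $g$ of $f_i$. After a change of coordinate over $\ZZ$, we may assume that $g(0)$ and the starting point lie in $p\cA$.

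Suppose that $g'(0)$ is a unit. After shrinking, $g(p\zeta)/p$ reduces modulo $p$ to an invertible affine map over $\mathbb F_p$. Passing to a further iterate, we make this reduction the identity. Poonen's theorem~\cite{Po2} states that, for odd $p$, the iterates of a restricted analytic map congruent to the identity modulo $p$ are given by restricted power series in the point and the exponent. Applying it to $(\tau,\zeta)\mapsto(\tau,g(p\zeta)/p)$ gives $\Psi$.

Otherwise $g$ contracts $p\cA$ to a fixed point, which is algebraic over $R$ and which we move to $0$. Its local degree $e$ is a product of local degrees of $f_i$, so $p\nmid e$. Apply~\eqref{unit} to the first nonzero Taylor coefficient, rescale the coordinate by a high power of $p$, and discard finitely many points. The starting point $a$ then lies in $\cA$, and
$$g(\zeta)=c\,\zeta^eU(\zeta),\qquad0\neq c\in p\cA,\quad U\in1+p\zeta\,\ZZ_p\langle\tau,\zeta\rangle.$$
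Since $g^{\circ j}(\zeta)$ is divisible by $p^j$, the product
$$B(\zeta)=\zeta\prod_{j\geq0}U(g^{\circ j}(\zeta))^{1/e^{j+1}}$$
converges in $\ZZ_p\langle\tau,\zeta\rangle$. It is congruent to $\zeta$ modulo $p$, hence invertible under composition, and $B\circ g=cB^e$.

If $a=0$ there is nothing to prove. Otherwise~\eqref{unit} lets us write $c=c(0)u$ and $B(a)=a(0)v$ with $u,v\in1+p\cA$. Every point of the orbit then has the form $B^{-1}(w_0u^{w_1}v^{w_2})$ with $w_0,w_1,w_2\in\ZZ_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be the return set. Let $\Sigma\subseteq\ZZ_p^m$ be the dense set of $\sigma$ for which every $t_i+p^M\sigma_i$ lies in $\ZZ$. Evaluation at $\sigma\in\Sigma$ maps $R$ into $\Qbar$. The specialized system satisfies the hypothesis of the theorem, so its return set $Z_\sigma\supseteq Z$ is of coset type by Proposition~\ref{algebraic}.

Write the parametrizations of Lemma~\ref{parametrize} in homogeneous coordinates, with separate variables $w$ for the $N$ factors, and substitute them in all possible ways into the equations of $V$. We obtain finitely many series $Q(\tau,w)$. The ring $\ZZ_p\langle w\rangle$ is noetherian. So there is a finite set $\Sigma_0\subseteq\Sigma$ such that, for each $Q$, the series $Q(\sigma,w)$ with $\sigma\in\Sigma_0$ generate the same ideal as those with $\sigma\in\Sigma$.

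Let $\boldsymbol\ell\in\bigcap_{\sigma\in\Sigma_0}Z_\sigma$, and choose a parametrization and a value $w$ giving the corresponding point of the orbit. For each associated $Q$, the function $Q(\tau,w)$ of $\tau$ vanishes on $\Sigma_0$, hence on $\Sigma$, and hence at $\tau=0$ by continuity. This says that $\boldsymbol\ell\in Z$. Therefore $Z=\bigcap_{\sigma\in\Sigma_0}Z_\sigma$, which is of coset type by Lemma~\ref{dickson}.
\end{proof}

\section{Concluding remarks}

\begin{Rk}
Automorphisms of infinite order cannot be admitted as coordinates in Theorem~\ref{main}. For $\Phi_1(x,y)=(2x,y)$, $\Phi_2(x,y)=(x,y^2)$ and $a=(1,2)$, the return set to the diagonal is $\{(2^m,m):m\in\NN\}$.
\end{Rk}

\begin{example}
Let $f_1,f_2,f_3$ be non-special polynomials over $\Qbar$ of degrees $2$, $3$ and $5$, and let $a_1,a_2,a_3\in\Qbar$ have infinite orbits. Then
$$f_1^{\circ\ell_1}(a_1)+f_2^{\circ\ell_2}(a_2)=f_3^{\circ\ell_3}(a_3)$$
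has finitely many solutions. Indeed, a periodic curve involving two of the coordinates would make two of the degrees multiplicatively dependent. By Theorem~\ref{structure}, an infinite set of solutions would therefore produce a line parallel to an axis in the plane $x+y=z$, and there is none.
\end{example}

\begin{Rk}
The sets constructed in~\cite{SY} rely on Jordan blocks acting on a finitely generated group. Theorem~\ref{structure} shows that, over $\Qbar$, orbits of non-special maps add no complexity of this sort. They satisfy no relations with the group, and the relations among them come from periodic curves.
\end{Rk}

\begin{Rk}
Our argument gives no bound for the cosets in Theorem~\ref{main}. It also uses the coordinate foliations of $(\PP^1)^N$ in an essential way. We do not know whether Question~\ref{qgtz} has a positive answer for commuting polarized endomorphisms of an arbitrary projective variety. That statement would contain the dynamical Mordell--Lang conjecture for polarized endomorphisms.
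\end{Rk}

\end{document}
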